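# The conservative partially hyperbolic dichotomy in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study volume-preserving $C^{1+\alpha}$ partially hyperbolic diffeomorphisms with one-dimensional center, in any dimension. We prove that such a map is Anosov or has a nonhyperbolic ergodic measure in two cases: when it is derived from an Anosov automorphism of a torus or nilmanifold, and when it acts quasi-isometrically on a center foliation. The second class contains all discretized Anosov flows and all maps with a uniformly compact center foliation. No accessibility, ergodicity, minimality or genericity is assumed. On a general manifold, we reduce the dichotomy to the exclusion of one geometric configuration. We also show that the dichotomy is a global phenomenon: it fails for a mixing, mostly expanding attractor.

## 1. Introduction

### 1.1. The question and the results

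This paper is about the following question:

*Do ergodic measures always detect the failure of uniform hyperbolicity in a conservative partially hyperbolic system with one-dimensional center?*

Díaz, Yang and Zhang [DYZ] answered it positively for three families:

- maps of $\mathbb T^3$ homotopic to Anosov;
- perturbations of time-one maps of geodesic flows on negatively curved surfaces;
- accessible $C^2$ circle bundles over tori.

Theorems A and B below give a positive answer in every dimension, on the entire partially hyperbolic deformation class of each classical model. The models are the Anosov automorphisms of tori and nilmanifolds, the time-one maps of Anosov flows, and the circle extensions of Anosov maps.

Both theorems rest on Theorem C, which holds on every manifold. It says that a counterexample must contain a strong unstable leaf in a very special position. We do not know whether this position can occur for some conservative diffeomorphism outside the two classes, so we do not settle the question in full generality. Theorem E shows that no semi-local argument can settle it.

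### 1.2. Context

Robust nonhyperbolic ergodic measures were first obtained in [GIKN]. They exist in nonhyperbolic homoclinic classes of $C^1$-generic diffeomorphisms [DG, CCGWY], and for an open and dense set of robustly transitive nonhyperbolic diffeomorphisms [BBD]. In our setting, Crovisier and Potrie [CPot] recently proved a $C^1$-open and dense minimality theorem for the strong foliations. Together with [DYZ], it yields the dichotomy on such a set. These results say nothing about an individual map, and there are nonhyperbolic homoclinic classes that carry only hyperbolic ergodic measures [DHRS].

The method of [DYZ] finds the measure inside a minimal strong unstable lamination. It therefore requires showing that a proper lamination cannot have a uniformly expanding center. On $\mathbb T^3$ this is deduced from [ACW] and from an announced theorem of Avila, Crovisier, Eskin, Potrie, Wilkinson and Zhang.

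From dimension four on, such laminations do exist. Let $A=A_1\times A_2$ act on $\mathbb T^2\times\mathbb T^2$, where the $A_i$ are Anosov, $A_1$ is the stronger one, and $E^c$ is the unstable direction of $A_2$. Then $\mathbb T^2\times\{0\}$ is a minimal lamination with expanding center, and it survives every deformation supported away from it. So minimal laminations may carry only hyperbolic measures, and one has to look outside them.

### 1.3. Approach and ingredients

We construct an orbit along which the center derivative stays bounded above and below. It alternates between a center-contracting periodic point $q$ and excursions that expand the center. This is a form of the flip-flop of [BBD]. The difficulty is that an excursion may be captured by an expanding lamination $Y$ and never return to $q$.

We show that excursions do return if the leaf of $q$ crosses the stable set of $Y$ (Proposition 3.4). The idea of producing a center-unstable disk from crossings is due to Avila, Crovisier and Wilkinson [ACW], who treat laminations that cross themselves everywhere. We adapt it to a single disk outside the lamination, and we keep track of the center expansion.

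On a nilmanifold, the absence of crossings orders a family of hypersurfaces in the universal cover. Plante's theorem [Pl] then forces the leaf of $q$ to be linear, which leads to a contradiction. In the quasi-isometric case, a counting argument in the spirit of [CPol] shows that $Y$ cannot exist.

Section 2 contains the statements and Section 3 the construction of measures. Sections 4, 5, 6 and 7 prove Theorems C, A, B and E, respectively.

## 2. Statements of the main results

### 2.1. Preliminaries

Let $M$ be a closed connected manifold. We write $\mathrm{PH}^{1+\alpha}_{c=1}(M)$ for the set of $C^{1+\alpha}$ diffeomorphisms with a dominated splitting $TM=E^s\oplus E^c\oplus E^u$ into nontrivial bundles, where $E^s$ is uniformly contracted, $E^u$ is uniformly expanded and $\dim E^c=1$. Those preserving a smooth volume $\mathrm{Leb}$ form $\mathrm{PH}^{1+\alpha}_{\mathrm{Leb},c=1}(M)$.

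The strong foliations are $\mathcal F^s$ and $\mathcal F^u$, and $\mathcal F^*_R(x)$ is the closed ball of radius $R$ in a leaf. Put
$$\varphi=\log\|Df|_{E^c}\|,\qquad S_n\varphi=\sum_{i=0}^{n-1}\varphi\circ f^i,\qquad \lambda^c(\mu)=\int\varphi\,d\mu .$$
An ergodic measure is *nonhyperbolic* if $\lambda^c(\mu)=0$. Since $\varphi$ is Hölder, for each $R$ there is $C_R$ such that, for all $n\ge0$,
$$|S_n\varphi(x)-S_n\varphi(y)|\le C_R\quad\text{if } y\in\mathcal F^s_R(x)\ \text{ or }\ f^n(y)\in\mathcal F^u_R(f^n(x)).\tag{2.1}$$

An *unstable lamination* is a nonempty compact $f$-invariant union of leaves of $\mathcal F^u$. It is *minimal* if it contains no smaller unstable lamination. It is *expanding* if $E^c$ is uniformly expanded over it. It is *mostly expanding* if all its $u$-Gibbs states have $\lambda^c>0$.

### 2.2. Main results

Let $M=\Gamma\backslash N$ be a compact nilmanifold, for instance a torus. Let $A$ be an Anosov automorphism of $M$ with a partially hyperbolic splitting $\mathfrak n^s\oplus\mathfrak n^c\oplus\mathfrak n^u$ of the Lie algebra, with $\dim\mathfrak n^c=1$. We say that $f$ is *derived from $A$* if it is joined to $A$ by a $C^1$-path of partially hyperbolic diffeomorphisms whose bundles have constant dimensions. The path need not preserve volume.

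**Theorem A.** *Let $f\in\mathrm{PH}^{1+\alpha}_{\mathrm{Leb},c=1}(M)$ be derived from an Anosov automorphism of a nilmanifold of any dimension. Then $f$ is Anosov or has a nonhyperbolic ergodic measure.*

We say that $f$ has a *quasi-isometric center* if it preserves a foliation $\mathcal F^c$ tangent to $E^c$ and there is $L$ such that
$$f^n(\mathcal F^c_1(x))\subset\mathcal F^c_L(f^n(x))\qquad\text{for all }x\in M,\ n\in\mathbb Z .$$
Discretized Anosov flows have this property, and so do maps with a uniformly compact center foliation. Each of these two classes is $C^1$-open and closed among partially hyperbolic maps with one-dimensional center [Ma].

**Theorem B.** *Every $f\in\mathrm{PH}^{1+\alpha}_{\mathrm{Leb},c=1}(M)$ with a quasi-isometric center has a nonhyperbolic ergodic measure.*

### 2.3. A general criterion

A point $x$ is *linked* to a point $y$ if there are $R>0$ and neighborhoods $V\ni x$ and $U\ni y$ with the following property. For all $x'\in V$ and $y'\in U$, there are $w\in\mathcal F^u_R(x')$ and $w'\in\mathcal F^u_R(y')$ with $w\in\mathcal F^s_R(w')$.

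For a periodic point $q$ with orbit $\mathcal O_q$, let $X_q$ be the closure of $\bigcup_{p\in\mathcal O_q}\mathcal F^u(p)$.

**Theorem C.** *Suppose that $f\in\mathrm{PH}^{1+\alpha}_{\mathrm{Leb},c=1}(M)$ is not Anosov and has no nonhyperbolic ergodic measure. After replacing $f$ by $f^{-1}$ if necessary, there is a periodic point $q$ with $\lambda^c(q)<0$ such that every minimal unstable lamination $Y\subset X_q$ satisfies:*

1. *$Y$ is expanding;*
2. *no point of $\mathcal O_q$ is linked to a point of $Y$.*

A map is *$usu$-accessible* if any two points are joined by an unstable, a stable and an unstable arc, in this order, of uniformly bounded lengths. Then any two points are linked. The notion of $sus$-accessibility is symmetric. The following is immediate from Theorem C.

**Corollary D.** *If $f\in\mathrm{PH}^{1+\alpha}_{\mathrm{Leb},c=1}(M)$ is both $usu$-accessible and $sus$-accessible, then $f$ is Anosov or has a nonhyperbolic ergodic measure.*

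By [DYZ], a mostly expanding lamination in which every leaf is dense is either expanding or supports a nonhyperbolic ergodic measure. Our last result shows that density of the leaves cannot be replaced by mixing, even for an attractor.

**Theorem E.** *There is a $C^\infty$ embedding $f$ of an open six-manifold $V$ into itself, with $f(V)$ relatively compact, such that the attractor $\Lambda=\bigcap_{n\geq0} f^n(V)$:*

- *is partially hyperbolic with one-dimensional center;*
- *is topologically mixing and mostly expanding;*
- *contains fixed points with center exponents of both signs;*
- *supports no nonhyperbolic ergodic measure.*

## 3. Construction of nonhyperbolic measures

In this section $f\in\mathrm{PH}^{1+\alpha}_{c=1}(M)$ need not preserve volume.

### 3.1. Accumulation with center expansion

Let $D$ be a compact subset of a strong unstable leaf. Define $Z(D)$ as the set of limits of sequences $f^{n_k}(x_k)$ such that:

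- $x_k$ lies in the leaf of $D$, and its distance to $D$ along the leaf tends to $0$;
- $n_k\ge0$ and $S_{n_k}\varphi(x_k)\to+\infty$.

**Lemma 3.1.** *The set $Z(D)$ is empty or is an unstable lamination. It is contained in every unstable lamination that contains $D$.*

*Proof.* Closedness, invariance and the last assertion are clear. Note that $n_k\to\infty$.

Let $z=\lim f^{n_k}(x_k)$ and $z'\in\mathcal F^u(z)$. For some $R$, the point $z'$ is a limit of points $f^{n_k}(x_k')\in\mathcal F^u_R(f^{n_k}(x_k))$. The leafwise distance from $x_k'$ to $x_k$ tends to $0$, and $S_{n_k}\varphi(x_k')\to+\infty$ by (2.1). Hence $z'\in Z(D)$. ∎

### 3.2. An orbit with bounded center derivative

**Proposition 3.2.** *Let $X$ be an unstable lamination and $q\in X$ a periodic point with $\lambda^c(q)<0$. Suppose there are $R>0$ and a neighborhood $V$ of $q$ such that $q\in Z(\mathcal F^u_R(x))$ for every $x\in V\cap X$. Then $X$ supports a nonhyperbolic ergodic measure.*

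*Proof.* Let $\pi$ be the period of $q$. Let $B\subset V$ be a compact disk that is a neighborhood of $q$ in $W^s(q)$ and satisfies $f^\pi(B)\subset B$. It is tangent to $E^s\oplus E^c$. Put $\rho=R+2$ and $C=C_\rho$.

A *move* from $x\in B\cap X$ is a pair $(z,n)$, with $n\ge1$, such that
$$f^n(z)\in B\qquad\text{and}\qquad f^{-n}\big(\mathcal F^u_\rho(f^n(z))\big)\subset\mathcal F^u_\rho(x).$$
Note that $f^n(z)\in B\cap X$. We call the move *upward* if $S_n\varphi(z)>C$, and *downward* if $S_n\varphi(z)<-C$.

We claim that for some $n_*$, every $x\in B\cap X$ has moves of both kinds with $n\le n_*$. For a downward move, take $z=x$ and let $n$ be a fixed large multiple of $\pi$.

For an upward move, take $x_k$ and $n_k$ as in the definition of $Z(\mathcal F^u_R(x))$, with $f^{n_k}(x_k)\to q$. For large $k$, the disk $\mathcal F^u_1(f^{n_k}(x_k))$ meets the interior of $B$ transversely at a point $f^{n_k}(z)$, where $z\in\mathcal F^u_{R+1/2}(x)$. By (2.1), $(z,n_k)$ is an upward move if $k$ is large enough. By transversality, the same time $n_k$ gives an upward move from every point of $B\cap X$ near $x$. Compactness proves the claim.

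We now define points $x_i\in B\cap X$ and times $t_i$, starting from $x_0=q$ and $t_0=0$. Put
$$\sigma_i=S_{t_i}\varphi(f^{-t_i}(x_i)).$$
Choose a move $(z_i,n_i)$ from $x_i$ with $n_i\le n_*$, upward if $\sigma_i\le0$ and downward otherwise. Set $x_{i+1}=f^{n_i}(z_i)$ and $t_{i+1}=t_i+n_i$.

Since $z_i\in\mathcal F^u_\rho(x_i)$, (2.1) gives
$$|\sigma_{i+1}-\sigma_i-S_{n_i}\varphi(z_i)|\le C .$$
So $\sigma_{i+1}>\sigma_i$ when $\sigma_i\le0$, and $\sigma_{i+1}<\sigma_i$ when $\sigma_i>0$. The increments are bounded by $C+n_*\|\varphi\|_\infty$, hence $(\sigma_i)$ is bounded.

The compact sets $f^{-t_i}(\mathcal F^u_\rho(x_i))$ are nested. A point $z$ in their intersection lies in $X$ and satisfies $|S_{t_i}\varphi(z)-\sigma_i|\le C$. Thus $\sup_{n\geq 0}|S_n\varphi(z)|<\infty$. The Birkhoff sums of $\varphi$ are then bounded on $\omega(z)$, so every ergodic measure on $\omega(z)$ is nonhyperbolic. ∎

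### 3.3. Linear coordinates along an expanding lamination

Let $Y$ be an expanding unstable lamination. It is a hyperbolic set. Its unstable manifolds $W^u(y)$ are tangent to $E^c\oplus E^u$ and saturated by $\mathcal F^u$. We write $W^u_R(y)$ for their balls. A *center curve* is a regular $C^1$ curve tangent to $E^c$. By Peano's theorem, every point of $W^u(y)$ lies on a center curve contained in $W^u(y)$.

The next lemma is a standard nonstationary linearization.

**Lemma 3.3.** *There are $C^1$ maps $\xi_y\colon W^u(y)\to E^c(y)$ and linear isomorphisms $P_{z,y}\colon E^c(z)\to E^c(y)$, for $y\in Y$ and $z\in W^u(y)$, with the following properties. For each $R$, both $\xi_y(z)$ and $P_{z,y}$ are continuous in $(y,z)$ for $z\in W^u_R(y)$. Moreover:*

1. *$\xi_y(y)=0$ and $P_{y,y}=\mathrm{id}$. The derivative $D\xi_y(z)$ vanishes on $E^u(z)$ and equals $P_{z,y}$ on $E^c(z)$.*
2. *$\xi_{f(y)}\circ f=Df\circ\xi_y$.*
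3. *$\xi_{y'}=P_{y,y'}\circ\xi_y$ for $y'\in\mathcal F^u(y)$.*
4. *For every $v\in E^c(y)$, the set $\ell(v)=\xi_y^{-1}(v)$ is exactly one leaf of $\mathcal F^u$.*

*Proof.* Write $y_n=f^{-n}(y)$ and $z_n=f^{-n}(z)$. Their distance decays exponentially, uniformly for $z\in W^u_R(y)$. Let $\pi^c$ be the projection to $E^c$ along $E^s\oplus E^u$. For large $n$ put
$$\xi^n_y(z)=Df^n\big(\pi^c\exp_{y_n}^{-1}(z_n)\big).$$

Since $\varphi$ is Hölder, the series $\sum_{j\ge1}(\varphi(y_j)-\varphi(z_j))$ converges uniformly. Hence on $E^c(z)$ the derivative $D\xi^n_y(z)$ converges uniformly to an isomorphism $P_{z,y}$, whose norm is the exponential of this series.

On $E^u(z)$, the norm of $D\xi^n_y(z)$ is at most a constant times $\|Df^n|_{E^c(z_n)}\|\,\|Df^{-n}|_{E^u(z)}\|$. This tends to $0$ by domination. As $\xi^n_y(y)=0$, the maps $\xi_y^n$ converge in $C^1$ on compact sets. The limit satisfies (1) and (2).

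By construction $P_{z,y'}=P_{y,y'}P_{z,y}$. So the two sides of (3) have the same derivative. Both vanish at $y$, which proves (3).

By (1), $\xi_y$ is constant on strong unstable leaves and strictly monotone on center curves. Its image contains a uniform neighborhood of $0$, so it is onto by (2). Take two points with the same image. After backward iteration both are close to $y_n$, so their local strong unstable leaves meet a fixed center curve through $y_n$ in $W^u(y_n)$. By monotonicity they meet it at the same point. This proves (4). ∎

Fix $\delta>0$ such that $\frac12\le\|P_{z,y}\|\le2$ for $z\in W^u_\delta(y)$. By (1),
$$\text{a center curve in }W^u(y)\text{ from }y\text{ to }z\text{ with }|\xi_y(z)|<\delta/2\text{ has length at most }2|\xi_y(z)|.\tag{3.1}$$

### 3.4. Filling a center-unstable disk

**Proposition 3.4.** *Let $Y$ be a minimal expanding unstable lamination and $D$ a compact subset of a strong unstable leaf. Suppose there are $R>0$ and an open set $U$ meeting $Y$ such that, for each $z\in U$, some $w'\in\mathcal F^u_R(z)$ satisfies $\mathcal F^s_R(w')\cap D\ne\emptyset$. Then $Z(D)$ contains a nonempty open subset of $W^u(y)$ for some $y\in Y$.*

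*Proof.* Let
$$\mathcal Z=\{v\in E^c|_Y:\ \ell(v)\subset Z(D)\}.$$
By Lemmas 3.1 and 3.3, this set is closed. It is invariant under $Df^{\pm1}$, and under the maps $P_{y,y'}$ with $y'\in\mathcal F^u(y)$.

Say that a nonzero vector $v\in E^c|_Y$ *realizes* a finite set $I\subset\mathbb R$ if $rv\in\mathcal Z$ for all $r\in I$. The empty set is realized. We show that if $I$ is realized and $r\in\mathbb R$, then $I\cup\{r\}$ is realized.

*Step 1: moving a small copy of $I$ into $U$.* Choose an open set $U'$ that meets $Y$ and satisfies $\overline{U'}\subset U$. For $y\in Y$, the set
$$\bigcap_{m\geq 0}\overline{\bigcup_{n\ge m}\mathcal F^u(f^n(y))}$$
is an unstable lamination, so it equals $Y$. By compactness there is $T$ such that, for each $y\in Y$, one of the disks $\mathcal F^u_T(f^n(y))$ with $0\le n\le T$ meets $U'$.

Let $v$ realize $I$. Apply to $Df^{-k}v$ at most $T$ forward iterates, and then a map $P$ along an unstable path of length at most $T$. These operations have bounded norms. We obtain vectors $v_k\to0$ that realize $I$ and are based at points $y_k\in U'\cap Y$.

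*Step 2: reaching the new leaf from $D$.* For large $k$, the leaf $\ell(rv_k)$ passes close to $y_k$, so it meets $U$. The hypothesis gives points
$$w_k'\in\ell(rv_k)\cap W^u_{R+1}(y_k),\qquad w_k\in D\cap\mathcal F^s_R(w_k').$$
On $W^u_{R+2}(y_k)$, the norms of the maps $P$ are uniformly bounded above and below. So a center curve in $W^u(y_k)$ of length $O(|v_k|)$ joins $w_k'$ to a point $y_k'\in\ell(0)=\mathcal F^u(y_k)$.

Replace $(y_k,v_k)$ by $(y_k',P_{y_k,y_k'}v_k)$. By Lemma 3.3(3), the new vectors still realize $I$, and still $w_k'\in\ell(rv_k)$. They still tend to $0$. Now $y_k$ is joined to $w_k'$ by a center curve in $W^u(y_k)$.

*Step 3: expanding.* Let $b=\max\|Df\|$ and $\varepsilon=\delta/(4b(1+|r|))$. Let $n_k$ be the first positive time with $|Df^{n_k}v_k|\ge\varepsilon$. Then $n_k\to\infty$ and $|Df^{n_k}v_k|\le b\varepsilon$. By Lemma 3.3(2) and (3.1),
$$f^{n_k}(w_k')\in W^u_\delta(f^{n_k}(y_k)).$$
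Differentiating Lemma 3.3(2) along $E^c$ gives $|S_{n_k}\varphi(w_k')-S_{n_k}\varphi(y_k)|\le\log4$. With (2.1), we get
$$S_{n_k}\varphi(w_k)\ge\log(\varepsilon/|v_k|)-\log 4-C_R\longrightarrow+\infty .$$

Pass to a subsequence along which $Df^{n_k}v_k\to v_\infty\ne0$ and $f^{n_k}(w_k')\to w$. Then $w\in\ell(rv_\infty)$. Since $w_k$ and $w'_k$ are at bounded stable distance, also $f^{n_k}(w_k)\to w$, so $w\in Z(D)$. Thus $rv_\infty\in\mathcal Z$. As $\mathcal Z$ is closed and invariant, $v_\infty$ also realizes $I$. This completes the induction.

Each set $\{j/m:\ |j|\le m\}$ is therefore realized by some vector. After iterating by $Df^{\pm1}$, we may assume that its norm lies in $[1,b]$. A limit $v\in E^c(y)$ of these vectors satisfies $[-1,1]\,v\subset\mathcal Z$. Hence $Z(D)$ contains the open subset $\xi_y^{-1}((-1,1)\,v)$ of $W^u(y)$. ∎

## 4. Hyperbolicity versus nonhyperbolic measures: Proof of Theorem C

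### 4.1. Gibbs states

A $u$-Gibbs state is an invariant measure with absolutely continuous conditionals along $\mathcal F^u$. An $s$-Gibbs state is a $u$-Gibbs state of $f^{-1}$. We use the following known facts; see [BDV, §11.2] and [DYZ, §§3.3 and 4.2].

- **(G1)** For almost every point of any strong unstable leaf, all limits of its empirical measures are $u$-Gibbs states. Almost every ergodic component of a $u$-Gibbs state is a $u$-Gibbs state. Supports of $u$-Gibbs states are $\mathcal F^u$-saturated. An invariant volume is both a $u$-Gibbs and an $s$-Gibbs state.
- **(G2)** An ergodic $u$-Gibbs state with $\lambda^c<0$ has a basin of positive volume [BV].
- **(G3)** An unstable lamination that is not expanding supports an ergodic measure with $\lambda^c\le0$.
- **(G4)** An unstable lamination that supports an ergodic measure with $\lambda^c<0$ contains a periodic point with $\lambda^c<0$.

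For (G4), Katok's closing lemma [Ka] gives such a periodic point whose stable manifold meets a leaf of the lamination. The periodic point then belongs to the lamination, which is closed and invariant.

The next lemma uses the argument of Burns, Dolgopyat and Pesin [BDP]; compare [Ya].

**Lemma 4.1.** *Suppose that $f$ preserves $\mathrm{Leb}$. Then every ergodic $u$-Gibbs state $\mu$ with $\lambda^c(\mu)<0$ is the normalized restriction of $\mathrm{Leb}$ to an open set. The same holds for ergodic $s$-Gibbs states with $\lambda^c>0$.*

*Proof.* The basin $\mathcal B$ of $\mu$ is invariant and has positive volume. So $\mu$ is the normalized restriction of $\mathrm{Leb}$ to $\mathcal B$.

For $\mu$-typical $x$, the local Pesin stable manifold of $x$ is tangent to $E^s\oplus E^c$. By absolute continuity, almost every point of it is generic for $\mu$ under $f^{-1}$. Its $\mathcal F^u$-saturation is a neighborhood of $x$. By absolute continuity of $\mathcal F^u$, almost every point of this neighborhood is generic for $\mu$ under $f^{-1}$, and hence almost every point lies in $\mathcal B$. Thus $\mathcal B$ is open modulo a null set. ∎

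### 4.2. Proof of Theorem C

Choose an ergodic component $m$ of $\mathrm{Leb}$ that is both a $u$-Gibbs and an $s$-Gibbs state. It is hyperbolic. Replacing $f$ by $f^{-1}$ if necessary, assume $\lambda^c(m)>0$.

By Lemma 4.1, $m$ is the normalized volume on an open set $U_m$. Its support $X=\overline{U_m}$ is saturated by both strong foliations. It has three further properties.

*(i) Every nonempty open subset of $M$ contained in $X$ has a point whose forward orbit is dense in $X$.* Such a set meets $U_m$, so it has positive $m$-measure, and $m$ is ergodic.

*(ii) $X$ is mostly expanding.* Otherwise it supports an ergodic $u$-Gibbs state with $\lambda^c\leq0$, and hence with $\lambda^c<0$. By Lemma 4.1, this state is the normalized volume on an open subset of $X$. That subset meets $U_m$, contradicting the mutual singularity of distinct ergodic measures.

*(iii) $X$ contains a periodic point $q$ with $\lambda^c(q)<0$.* By (G4), it suffices to find an ergodic measure on $X$ with $\lambda^c\le0$, since the exponent cannot vanish.

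If $X=M$, use (G3) and the fact that $f$ is not Anosov. If $X\ne M$, then $\partial X$ is nonempty, compact, invariant and $\mathcal F^s$-saturated. So it supports an ergodic $s$-Gibbs state. Since $\partial X$ has empty interior, Lemma 4.1 shows that this state has $\lambda^c\le0$.

Now let $Y\subset X_q\subset X$ be a minimal unstable lamination.

Suppose that $Y$ is not expanding. By (G3) and (G4), it contains a periodic point $q'$ with $\lambda^c(q')<0$. Let $x\in Y$. By (ii) and (G1), $S_n\varphi\to+\infty$ at almost every point of $\mathcal F^u_1(x)$. So $Z(\mathcal F^u_1(x))$ is nonempty, and by Lemma 3.1 it equals $Y$. Proposition 3.2, applied to $Y$ and $q'$, gives a nonhyperbolic ergodic measure. This contradiction proves (1).

Suppose that a point of $\mathcal O_q$, which we rename $q$, is linked to a point of $Y$. Let $V$, $U$ and $R$ be as in the definition. For $x\in V\cap X$, Proposition 3.4 applies to $D=\mathcal F^u_R(x)$. Hence $Z(D)\subset X$ contains a nonempty open subset $\Delta$ of some $W^u(y)$.

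The $\mathcal F^s$-saturation of $\Delta$ is open in $M$ and contained in $X$. By (i), it contains a point whose $\omega$-limit set is $X$. So does $\Delta$, since points of one stable leaf have the same $\omega$-limit set. Thus $Z(D)=X\ni q$. Proposition 3.2 again gives a contradiction, which proves (2). ∎

**Remark 4.2.** Volume enters the proofs of Theorems A, B and C only through the set $X$ and the density of recurrent points. Taking $X=M$, these theorems therefore also hold for transitive, mostly expanding diffeomorphisms that preserve no volume.

## 5. Diffeomorphisms derived from Anosov: Proof of Theorem A

### 5.1. Global structure

We work in the universal cover $N$, with a left-invariant metric, and keep the same notation for lifted maps and foliations. Write $N^*=\exp\mathfrak n^*$ for $*=s,c,u,cs,cu$. These are subgroups, because $\mathfrak n^c$ is the weakest expanding or the weakest contracting direction.

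Franks' semiconjugacy is a continuous surjection $H\colon N\to N$ that commutes with $\Gamma$ and satisfies $H\circ f=A\circ H$. It is at bounded distance from the identity, and it induces a map $h\colon M\to M$.

**Theorem 5.1** ([FPS, Theorems A and 4.1] for tori; [Pi, Theorem 1.1 and §5] for nilmanifolds). *If $f$ is derived from $A$, then it is dynamically coherent, and the following hold in $N$.*

*(a) The leaves of $\mathcal F^{cs}$, $\mathcal F^{cu}$ and $\mathcal F^c$ are the $H$-preimages of the left cosets of $N^{cs}$, $N^{cu}$ and $N^c$, respectively.*

*(b) Each leaf of $\mathcal F^u$ meets each leaf of $\mathcal F^{cs}$ exactly once. Each leaf of $\mathcal F^s$ meets each leaf of $\mathcal F^{cu}$ exactly once.*

We use nothing else about $f$. On $\mathbb T^3$, these properties hold for every partially hyperbolic map homotopic to Anosov [Po, HP]. So the proof also recovers [DYZ, Theorem A].

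By transversality, the intersection points in (b), and the leafwise distances to them, depend continuously on the data. By (b), a center leaf meets a small foliation box in at most one plaque. So the center distance is continuous on the closed set of pairs of points lying on a common center leaf. By cocompactness, it is bounded on such pairs at bounded distance.

If $H(x)=H(x')$, all iterates of $x$ and $x'$ stay at bounded distance. The center segment between them therefore has iterates of bounded length. Since $A$ is hyperbolic, the image of this segment under $H$ is a point.

Thus the fibers of $H$ are compact center segments, possibly trivial, and $H$ maps each center leaf monotonically onto a coset of $N^c$. We orient the center leaves so that $H$ is nondecreasing. This orientation is continuous and $\Gamma$-invariant. A line cannot contain uncountably many disjoint nontrivial intervals, so
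$$\text{some fiber of }H\text{ is a single point.}\tag{5.1}$$

Assume that Theorem A fails for $f$. Since $f^{-1}$ is derived from $A^{-1}$, Theorem C provides $q$, and we fix a minimal unstable lamination $Y\subset X_q$. It is expanding, so it is disjoint from $\mathcal O_q$. There is $\delta>0$ such that center segments of length at most $\delta$ that meet $Y$ shrink to zero under backward iteration.

Recall that the stable and unstable leaves of $A$ are dense in $M$.

### 5.2. The case where $A$ contracts the center

Here $N^u$ is the full unstable subgroup. By (a) and (b), $H(\mathcal F^u(x))=H(x)N^u$ for every $x$. Hence $h(Y)=M$.

A center segment of length $\delta$ through a point of $Y$ has bounded backward iterates, while $A^{-1}$ expands $N^c$. So $H$ collapses this segment. Every fiber of $H$ is then nontrivial, contradicting (5.1).

From now on, $A$ expands the center. Then, by (a) and (b),
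$$H(\mathcal F^s(x))=H(x)N^s,\tag{5.2}$$
and these cosets have dense projections to $M$.

### 5.3. An ordered family of hypersurfaces

Let $\widetilde Y$ and $\widetilde X_q$ be the preimages of $Y$ and $X_q$ in $N$. For $z\in N$, put
$$\Sigma(z)=\bigcup_{w\in\mathcal F^u(z)}\mathcal F^s(w).$$
By (b), $\Sigma(z)$ meets the center leaf of any point $x$ exactly once, at a point that depends continuously on $(z,x)$. So $x$ lies above, on, or below $\Sigma(z)$. Being above and being below are open conditions in $(z,x)$. The position of $x$ is constant along its stable leaf.

Write $\Sigma(z)\le\Sigma(z')$ if no point of $\Sigma(z')$ lies below $\Sigma(z)$. This is a $\Gamma$-invariant partial order on these hypersurfaces.

**Lemma 5.2.** *For $x\in\widetilde X_q$ and $y\in\widetilde Y$, the hypersurfaces $\Sigma(x)$ and $\Sigma(y)$ are comparable.*

*Proof.* Otherwise $\mathcal F^u(x)$ has points both above and below $\Sigma(y)$. This condition is open in $x$, so it also holds for the leaf of some lift $\tilde q$ of a point of $\mathcal O_q$. Take a compact path in $\mathcal F^u(\tilde q)$ whose endpoints lie on opposite sides of $\Sigma(y)$.

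For $x'$ near $\tilde q$ and $y'$ near $y$, a nearby path in $\mathcal F^u(x')$ has its endpoints on opposite sides of $\Sigma(y')$. So it contains a point $w\in\Sigma(y')$. Then $w\in\mathcal F^s(w')$, where
$$w'=\mathcal F^u(y')\cap\mathcal F^{cs}(w)=\mathcal F^s(w)\cap\mathcal F^{cu}(y').$$
All three leafwise distances are bounded, by continuity and compactness. Thus a point of $\mathcal O_q$ is linked to a point of $Y$, contradicting Theorem C. ∎

**Lemma 5.3.** *There is a nonzero continuous homomorphism $\tau\colon N\to\mathbb R$ such that the oscillation of $\tau\circ H$ on $\Sigma(x)$ is bounded, uniformly in $x\in\widetilde X_q$.*

*Proof.* Fix $y\in\widetilde Y$. By Lemma 5.2, the family $\Omega=\{\Sigma(\gamma y):\gamma\in\Gamma\}$ is totally ordered.

The set $G$ of points lying below some member of $\Omega$ is open, $\Gamma$-invariant and $\mathcal F^s$-saturated. It contains the fiber $H^{-1}(p)$ of any point $p\in H(y)N^c$ below $H(y)$. As $H$ is proper, $G$ contains $H^{-1}(O)$ for some neighborhood $O$ of $p$. By (5.2), every stable leaf meets a $\Gamma$-translate of $H^{-1}(O)$. So $G=N$. In the same way, every point lies above some member of $\Omega$.

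Let $\mathcal D$ be a compact set with $\Gamma\mathcal D=N$. By compactness and the total order, there are $\gamma_\pm\in\Gamma$ such that $\mathcal D$ lies above $\Sigma(\gamma_-y)$ and below $\Sigma(\gamma_+y)$.

The group $\Gamma$ acts transitively on $\Omega$, which has no largest or smallest element. With the lexicographic order, $\Omega\times\mathbb Q$ is order-isomorphic to $\mathbb Q$. So we obtain an action of $\Gamma$ on $\mathbb R$ by increasing homeomorphisms. The orbit of the point $t$ corresponding to $(\Sigma(y),0)$ is unbounded in both directions.

By Plante's theorem [Pl], every action of a finitely generated nilpotent group by increasing homeomorphisms of $\mathbb R$ preserves a nonzero Radon measure $\nu$. Let $\tau(\gamma)$ be the signed $\nu$-measure of the half-open interval from $t$ to $\gamma t$. This is a homomorphism. It is nonzero because the orbit of $t$ is unbounded in both directions. It satisfies
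$$\Sigma(\gamma y)\le\Sigma(\gamma'y)\ \Longrightarrow\ \tau(\gamma)\le\tau(\gamma').$$
By Malcev's theorem, $\tau$ extends to a continuous homomorphism on $N$.

Let $x\in\widetilde X_q$, and suppose that $\Sigma(x)$ meets both $\gamma_1\mathcal D$ and $\gamma_2\mathcal D$. By Lemma 5.2,
$$\Sigma(\gamma_1\gamma_-y)\le\Sigma(x)\le\Sigma(\gamma_2\gamma_+y).$$
Hence $\tau(\gamma_1)-\tau(\gamma_2)\le\tau(\gamma_+)-\tau(\gamma_-)$. This bounds the oscillation of $\tau$ on $\Sigma(x)$. Finally, $\tau\circ H-\tau$ is bounded. ∎

**Lemma 5.4.** *For every $x\in\widetilde X_q$, we have $H(\mathcal F^u(x))=H(x)N^u$.*

*Proof.* By (5.2) and Lemma 5.3, $\tau$ vanishes on $N^s$. So it does not vanish on $N^{cu}$. The set
$$\mathcal G=\{H(x)^{-1}H(x'):\ x\in\widetilde X_q,\ x'\in\mathcal F^u(x)\}\subset N^{cu}$$
is $A$-invariant, and $\tau$ is bounded on it.

Let $g\in\mathcal G$. The bounded sequence $(\tau(A^ng))_{n\in\mathbb Z}$ satisfies the linear recurrence given by the characteristic polynomial of $A$ on $\mathfrak n^{cu}$. All roots of this polynomial have modulus greater than one. So the sequence vanishes identically.

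Hence $\mathcal G$ lies in the group $K=N^{cu}\cap\bigcap_n\ker(\tau\circ A^n)$. This is a proper, connected, normal, $A$-invariant subgroup of $N^{cu}$.

By (a) and (b), for each fixed $x$ the set $H(x)^{-1}H(\mathcal F^u(x))$ meets every coset of $N^c$ in $N^{cu}$. Therefore $KN^c=N^{cu}$. So the Lie algebra of $K$ is an $A$-invariant complement of $\mathfrak n^c$ in $\mathfrak n^{cu}$, and it equals $\mathfrak n^u$ by domination.

This gives $H(\mathcal F^u(x))\subset H(x)N^u$. Equality holds because each coset of $N^c$ in $N^{cu}$ meets $N^u$ only once. ∎

### 5.4. End of the proof

The action of $N^u$ on $M$ is distal [AGH], so each of its orbit closures is minimal [El]. By Lemma 5.4, the set $K_q=h(X_q)$ is a finite union of such minimal sets, which $A$ permutes transitively. The nonempty closed set $h(Y)\subset K_q$ is invariant under both $N^u$ and $A$. Hence $h(Y)=K_q$.

We can thus choose lifts $\tilde q$ of $q$ and $y\in\widetilde Y$ with $H(y)=H(\tilde q)$. These are distinct points of one center leaf. By Lemma 5.4, the leaves $\mathcal F^u(y)$ and $\mathcal F^u(\tilde q)$ have the same image under $H$. So each center leaf of $\mathcal F^{cu}(y)$ meets them at the two ends of a nontrivial segment that is collapsed by $H$. Call these segments, and all their iterates, *bridges*.

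Every bridge has length greater than $\delta$. Otherwise its backward iterates would shrink to zero. This is impossible because, in $M$, one end stays in $Y$ and the other converges to $\mathcal O_q$.

The interiors of the bridges in $\mathcal F^{cu}(y)$ fill an open subset of that leaf. Its $\mathcal F^s$-saturation projects to an open set $O\subset M$. For $x\in O$, the distance from $h(f^n(x))$ to $K_q$ tends to $0$ as $n\to+\infty$. Recurrent points are dense, so $h(O)\subset K_q$. By (5.2), $K_q$ contains a stable leaf of $A$. Hence $K_q=M$.

The images of the bridges are therefore dense in $M$. Containing a center segment of length $\delta$ is a closed condition on a fiber. So every fiber contains such a segment. This contradicts (5.1) and proves Theorem A. ∎

## 6. Quasi-isometric center: Proof of Theorem B

A map with a quasi-isometric center is dynamically coherent, and $\mathcal F^c$ is the intersection of $\mathcal F^{cs}$ and $\mathcal F^{cu}$ [Ma, Theorem B′]. Its center is neither uniformly expanded nor uniformly contracted, so it is not Anosov. Its inverse also has a quasi-isometric center. By Theorem C, it suffices to prove the following.

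**Proposition 6.1.** *A volume-preserving map with a quasi-isometric center has no expanding unstable lamination.*

*Proof.* Suppose that $Y$ is such a lamination. Replacing $f$ by an iterate, we may assume that $\|Df|_{E^c}\|\ge2$ on the $2\delta$-neighborhood of $Y$, for some $\delta\in(0,1)$.

*Step 1: a center segment of length at most one contains at most $1+L/\delta$ points whose forward orbits converge to $Y$.*

Take two such points. From some time on, the iterates of the first lie within $\delta$ of $Y$. The iterates of the segment between the two points then grow until their length reaches $\delta$, and they never become shorter than $\delta$ again. So $k$ such points force a late iterate of the whole segment to have length at least $(k-1)\delta$. Enlarging $L$ if necessary, this length is at most $L$.

*Step 2: the compact set $Q=\bigcup_{y\in Y}\mathcal F^c_L(y)$ has nonempty interior.*

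For $y\in Y$, the union of the segments $\mathcal F^c_1(y')$ with $y'\in\mathcal F^u_1(y)$ is a neighborhood of $y$ in $\mathcal F^{cu}(y)$. All its iterates lie in $Q$. Its $\mathcal F^s$-saturation thus contains an open set $O$ whose points have their $\omega$-limit sets in $Q$. Recurrent points are dense, so $O\subset Q$.

*Step 3: $Y$ contains a disk of a strong stable leaf.*

Take a strong stable disk $\sigma\subset O$. Parametrize the center leaves through $\sigma$ by arclength, using a continuous orientation along $\sigma$. Each of them meets $Y$ at a parameter in $[-L,L]$.

Cover $[-L,L]$ by finitely many short closed intervals. By Baire's theorem, there is one interval that works for all points of some subdisk of $\sigma$. Shrink this subdisk and apply center holonomy. We obtain a small box in a center-stable leaf, where $\mathcal F^s$ and $\mathcal F^c$ form a product, such that $Y$ meets every center plaque in an open set of such plaques.

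Each stable plaque of the box that meets $Y$ cuts a fixed center plaque at a point whose forward orbit converges to $Y$. By Step 1, only finitely many stable plaques meet $Y$. By Baire's theorem again, $Y$ has nonempty interior in one of them.

*Step 4: conclusion.*

Iterating this disk backwards and taking a limit, we see that
$$Y'=\{y\in Y:\ \mathcal F^s(y)\subset Y\}$$
is nonempty. It is compact, invariant and $\mathcal F^s$-saturated. The local center-unstable plaques through its points form a neighborhood of $Y'$, and their backward orbits converge to $Y'$. Since points recurrent under $f^{-1}$ are dense, $Y'$ contains a neighborhood of itself. So $Y'=M$, and $E^c$ is uniformly expanded on $M$. This contradicts the quasi-isometry of the center. ∎

## 7. An attractor without nonhyperbolic measures: Proof of Theorem E

We modify a linear expanding map of $\mathbb T^2$ near a fixed point. The modification acts only on orbits that carry a mark, which is stored in a contracted coordinate.

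### 7.1. The construction

Write $p=(x,t)\in\mathbb T^2$. Put $a=1/100$ and $Q=[-a/2,a/2]^2$.

Let $b\colon\mathbb R^2\to[0,1]$ be smooth, supported in $(-a,a)^2$ and equal to $1$ on $Q$. We also regard $b$ as a function on $\mathbb T^2$. Let $\chi$ be a smooth even bump function supported in $(-a/2,a/2)$, with $\chi(0)=1$, nonincreasing on $t\geq0$, and with $\chi'\neq0$ wherever $0<\chi<1$. On $Q$ put
$$\beta(x,t)=4-\tfrac72\chi(x)\chi(t).$$
Then $\beta\ge\frac12$ and $t\,\partial_t\beta\ge0$. Fix an integer $\kappa>\max(\beta+t\,\partial_t\beta)\ge4$. Let
$$F=\{|x|<a/\kappa,\ |t-\tfrac14|<a/4\},$$
$$V_0=\{(p,w)\in\mathbb T^2\times\mathbb R:\ |w|<\tfrac14\ \text{ or }\ |w-b(p)|<\tfrac14\}.$$

A point of $V_0$ is *marked* if $p\in Q$ and $w>\frac12$. Define $g\colon V_0\to\mathbb T^2$ and $\theta\colon V_0\to[0,1]$ by
$$(g,\theta)=\begin{cases}\big((\kappa x,\ t\beta(p)),\ b(\kappa x,t\beta(p))\big)&\text{at marked points},\\ \big((\kappa x,4t),\ b(\kappa x,4t-1)\big)&\text{if }p\in F,\\ \big((\kappa x,4t),\ 0\big)&\text{otherwise.}\end{cases}$$
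In these formulas $b$ is evaluated in $\mathbb R^2$. The formulas agree near the boundaries of their domains, so $g$ and $\theta$ are smooth. They are locally independent of $w$, and $\theta\in\{0,b\circ g\}$ at each point.

Let $\iota$ embed $\mathbb T^2\times[-1,2]$ in the unit ball of $\mathbb R^3$. On $V=V_0\times\{v\in\mathbb R^3:|v|<2\}$ define
$$f(p,w,v)=\big(g(p,w),\ \theta(p,w)+\varepsilon w,\ \iota(p,w)+\varepsilon v\big).$$
For small $\varepsilon>0$, the set $f(V)$ is relatively compact in $V$.

The map $(p,w)\mapsto(g,\theta+\varepsilon w)$ is a local diffeomorphism. It is injective on balls of a radius independent of $\varepsilon$. Hence, for small $\varepsilon$, the last coordinate separates its distinct preimages, and $f$ is an embedding.

Let $J$ be the $t$-derivative of the second coordinate of $g$. Then $\frac12\le J<\kappa$. In the coordinates $(x,t,w,v)$, the matrix of $Df$ is triangular, with diagonal entries $\kappa$, $J$ and $\varepsilon$. So $\Lambda$ is partially hyperbolic with one-dimensional center, and $\lambda^c(\mu)=\int\log J\,d\mu$.

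Over $p=0$ there is a marked fixed point $q$, with center exponent $-\log2$. There is also an unmarked fixed point, with center exponent $\log4$.

### 7.2. Ergodic measures

Let $\mu$ be ergodic. We identify $F$ with the set of points lying over it.

*Case $\mu(F)=0$.* If almost every point is unmarked, then $\lambda^c(\mu)=\log4$.

Otherwise, note that the preimage of a marked point either lies in $F$, or is marked and has first coordinate $x/\kappa$. So almost every point is marked and has $x=0$. The coordinate $t$ evolves by the increasing map $t\mapsto t\beta(0,t)$. Hence $\mu$ is carried by a fixed point, at which $t=0$ or $\beta(0,t)=1$. In the first case $\mu=\delta_q$. In the second case $J=1+t\,\partial_t\beta>1$.

*Case $\mu(F)>0$.* Put $\rho(t)=\min(\operatorname{dist}(t,\mathbb Z),a)$, and let $t'$ be the $t$-coordinate of the image point. Then
$$J\,\rho(t)\ge\rho(t')\ \text{ everywhere},\qquad J\,\rho(t)\ge4\rho(t')\ \text{ on }F .$$
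At unmarked points these inequalities follow from $t'=4t$, $J=4$, and $\rho=a$ on $F$. At marked points, $\rho(t')\le|t|\beta\le|t|J=J\rho(t)$.

Since $\rho=a$ on $F$, the product of the values of $J$ from one visit to $F$ until the next is at least $4$. Hence $\lambda^c(\mu)\ge\mu(F)\log4>0$.

Thus $\lambda^c(\delta_q)<0$, and every other ergodic measure has $\lambda^c>0$. No $u$-Gibbs state has atoms, so $\Lambda$ is mostly expanding.

### 7.3. Mixing

The *state* of a point consists of $p$ and of whether the point is marked. The state of a point determines the state of its image. Two points with the same state are forward asymptotic, at a uniform rate.

Every state is the image of a state lying over $\mathbb T^2\setminus Q$. For a marked state, use a preimage in $F$. For an unmarked state, use a preimage with $x\notin[-a,a]$. By compactness, every state occurs in $\Lambda$.

Let $\Pi\subset V$ be a small open rectangle in the coordinates $(x,t)$, with $w$ and $v$ constant. We claim that $f^n(\Pi)$ contains points of every state for all large $n$.

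Choose $x_0$ in the $x$-range of $\Pi$ whose orbit under $x\mapsto\kappa x$ lands on a fixed point outside $[-a,a]$. Over $x_0$, the $t$-interval is eventually multiplied by $4$ at each step. So at some time its lift has length greater than one. The same holds, at that time, over an interval of values of $x$ around $x_0$.

The lifted coordinate $t'$ differs from $4t$ by less than $2a$, so these lengths remain greater than one. Meanwhile the $x$-interval expands until it covers the circle. Hence $f^n(\Pi)$ projects onto $\mathbb T^2$ for all large $n$. One more iterate proves the claim.

Finally, let $O$ and $O'$ be neighborhoods of points $z,z'\in\Lambda$. Take $k$ large, and let $\Pi$ be a sufficiently small rectangle around $f^{-k}(z)$. Every point of $\Lambda$ that has the state of a point of $\Pi$ is mapped into $O$ by $f^k$. Every point that has the state of $f^{-k}(z')$ is mapped into $O'$ by $f^k$. By the claim, $f^n(O\cap\Lambda)\cap O'\ne\emptyset$ for all large $n$. This proves Theorem E. ∎
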